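\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\mb}{\mathbb}
\newcommand{\Z}{\mb Z}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\mv}[1]{\overset{#1}{\to}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ind}{Ind}

\title[A Recursion for Determinants]{A Recursion for Determinants of Representations of Coxeter Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ghosh and Spallone \cite{GS} counted the irreducible representations of the hyperoctahedral group with each nontrivial determinant, and compared these counts with each other and with the count for the trivial determinant. We derive their formulas and inequalities from a single recursion, whose proof needs only the branching rule and the abacus. The formulas for types $A_n$ and $D_n$ follow with little extra work.
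\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $A(n)$ be the product of the powers of $2$ in the binary expansion of $n$. Macdonald \cite{macdonald} showed that $S_n$ has $A(n)$ irreducible representations of odd dimension. Building on his method of $2$-core towers, Ayyer, Prasad and Spallone \cite{APS-chiral} counted those with nontrivial determinant, and Ghosh and Spallone \cite{GS} then treated the other finite irreducible Coxeter groups.

The principal case in \cite{GS} is the hyperoctahedral group $\mb B_n=(\Z/2\Z)\wr S_n$. For $n\geq 2$ its multiplicative characters form a Klein four-group
\[
K=\{1,\eps,\sgn^0,\sgn^1\}.
\]
Viewing an element of $\mb B_n$ as a signed permutation, $\eps$ is the product of its signs, $\sgn^0$ is the sign of the underlying permutation, and $\sgn^1=\eps\cdot\sgn^0$. For $\omega\in K$, let $N_\omega(n)$ count the irreducible representations of $\mb B_n$ with determinant $\omega$. Put
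\[
\sigma_k=\sum_{j=1}^{k}2^{\binom k2-\binom j2},\qquad \tau_k=2^{\binom k2}.
\]
We give a short proof of the following two results of \cite{GS}.

\begin{theorem}\label{formulas}
Let $n\geq 2$, and let $2^k$ be the least power of $2$, other than $1$, in the binary expansion of $n$.
\begin{enumerate}
\item For odd $n$,
\[
N_\eps(n)=N_{\sgn^1}(n)=\tfrac14A(2n),\qquad N_{\sgn^0}(n)=\tfrac14A(2n)(\sigma_k+\tau_k).
\]
\item For even $n$,
\begin{gather*}
N_\eps(n)=N_{\sgn^0}(n)=\tfrac18A(2n)(1+\sigma_k),\\
N_{\sgn^1}(n)=\tfrac18A(2n)(1+\sigma_k+2\tau_k).
\end{gather*}
\end{enumerate}
\end{theorem}

\begin{theorem}\label{inequality}
For every $n\geq 10$,
\begin{align*}
N_\eps(n)&=N_{\sgn^1}(n)<N_{\sgn^0}(n)<N_1(n) &&\text{if $n$ is odd,}\\
N_\eps(n)&=N_{\sgn^0}(n)<N_{\sgn^1}(n)<N_1(n) &&\text{if $n$ is even.}
\end{align*}
\end{theorem}

The original proof, which is also the one surveyed in \cite{APS-trees}, computes each determinant by the transfer map and invokes the classification in \cite{APS-chiral}. It then sums over eight parity patterns of binomial coefficients, separately for each class of $n$ modulo $4$. The comparison with $N_1(n)$ is sketched there, using analytic bounds for the partition function.

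Here we remove rim hooks of a single length $m$, the largest power of $2$ not exceeding $n-2$. At most two can be removed in succession, and an easy count gives $N_\omega(n)$ in terms of $N_\omega(n-m)$ for all four characters at once. Both theorems follow by induction. No result of \cite{macdonald}, \cite{APS-chiral} or \cite{GS} is assumed.

Several ingredients have appeared before. Proposition \ref{parity} is a form of the classical Murnaghan--Nakayama rule modulo $2$; for its connection with restricting odd-degree characters, see \cite{INOT,BGO}. Removing the longest rim hook of $2$-power length is how odd-dimensional representations are counted in \cite[Lemma 1]{APS-odd}, and for $\mb B_n$ in \cite{APS-trees}. A reduction to $n=2^k$ and $n=2^k+1$ occurs for $S_n$ in \cite{APS-chiral}, and twisting by $\sgn^0$ is used in \cite[Section 5.4]{GS}. Our contribution is the recursion of Proposition \ref{recursion}, which also passes from one power of $2$ to the next, and its use for the inequalities.

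Section \ref{prelim} recalls the abacus and reduces the branching rule modulo $2$. Section \ref{typeB} proves both theorems. The last three sections, which are not needed for these proofs, concern the other Coxeter groups.

\section{Notation and Preliminaries}\label{prelim}

\subsection{Binary Notation}

For $n\geq 2$, let $\delta\in\{0,1\}$ be the residue of $n$ modulo $2$, and let $k\geq 1$ be as in Theorem \ref{formulas}. We have $\sigma_0=0$, $\tau_0=1$, and
\begin{equation}\label{sigma}
\sigma_k=2^{k-1}\sigma_{k-1}+1,\qquad \tau_k=2^{k-1}\tau_{k-1}.
\end{equation}

\subsection{Partition Notation}

We write $\la\models n$ when $\la=(\alpha,\beta)$ is a bipartition of $n$, that is, a pair of partitions of total size $n$. There are $p_2(n)$ of these.

Represent $\la$ on two copies of $\Z$, with beads at the positions $\alpha_i-i$ of the first and $\beta_i-i$ of the second, for all $i\geq1$. An \emph{$m$-move} takes a bead from a position $x$ to an empty position $x-m$ of the same copy. It removes a rim hook of length $m$ from $\alpha$ or $\beta$; in particular a $1$-move removes a box. Distinct moves give distinct bipartitions, and we write $\la\mv m\mu$ if an $m$-move turns $\la$ into $\mu$.

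We recall the theory of cores and quotients \cite[Section 2.7]{JK}, applied to both components. Fix $m\geq 2$, and split the two copies of $\Z$ into $2m$ \emph{runners}, the residue classes modulo $m$. Making $m$-moves for as long as possible leads from $\la$ to its \emph{core} $\kappa$. The number of moves made is the \emph{weight} of $\la$. Neither depends on the choice of moves. Reading each runner as a partition identifies the bipartitions with core $\kappa$ with the $2m$-tuples of partitions, and $m$-moves with removals of a box. Listing the tuples with one or two boxes gives the following.
\begin{enumerate}
\item[(W1)] There are $2m$ bipartitions $\kappa_1,\dots,\kappa_{2m}$ of weight one with core $\kappa$. Each has a single $m$-move, leading to $\kappa$.
\item[(W2)] Those of weight two with core $\kappa$ are of two kinds. For each $i$ there are two with a single $m$-move, leading to $\kappa_i$. For each $i<j$ there is one with exactly two $m$-moves, leading to $\kappa_i$ and $\kappa_j$.
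\end{enumerate}

\subsection{Group Theory Notation}

The irreducible complex representations of $\mb B_n$ are indexed by the bipartitions of $n$:
\[
\rho_{(\alpha,\beta)}=\Ind_{\mb B_{|\alpha|}\times\mb B_{|\beta|}}^{\mb B_n}\bigl(\rho_\alpha\boxtimes\eps\rho_\beta\bigr),
\]
where $\rho_\alpha$ and $\rho_\beta$ are inflated from the symmetric groups. The \emph{branching rule} states that the restriction of $\rho_\la$ to $\mb B_{n-1}$ is the direct sum of the $\rho_\mu$ with $\la\mv1\mu$. (See \cite[Sections 5.5 and 6.1]{GP}.) Put
\[
f_\la=\dim\rho_\la,\qquad d(\la)=\det\rho_\la.
\]
For $2\leq r\leq n$, restriction from $\mb B_n$ to $\mb B_r$ takes each element of $K$ to the character of the same name, so we use one group $K$ for all $n\geq2$. The irreducible representations of $\mb B_0$ and $\mb B_1$ are one-dimensional, and there are one and two of them respectively.

\subsection{Branching Modulo $2$}

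\begin{proposition}\label{parity}
Let $\la\models n$, and let $m\leq n$ be a power of $2$. Then
\[
f_\la\equiv\sum_{\la\mv m\mu}f_\mu \pmod 2,\qquad
d(\la)\big|_{\mb B_{n-m}}=\prod_{\la\mv m\mu}d(\mu).
\]
\end{proposition}

\begin{proof}
On the $\mb F_2$-vector space with the bipartitions as a basis, let $R_\ell$ be the operator sending $\la$ to the sum of all $\mu$ with $\la\mv\ell\mu$. We claim that $R_\ell^2=R_{2\ell}$.

Consider two successive $\ell$-moves, from $x$ to $x-\ell$ and from $y$ to $y-\ell$. If these four positions are distinct, the moves can be made in either order, and the two orders cancel. Otherwise $y=x\pm\ell$, and the net effect is a $2\ell$-move. Each $2\ell$-move, say from $z$, arises in this way exactly once. Indeed, if $z-\ell$ is empty then the bead at $z$ must move twice. If $z-\ell$ is occupied then the bead there must move first, followed by the bead at $z$. This proves the claim.

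Hence $R_1^m=R_m$. By the branching rule, $\rho_\mu$ therefore has odd multiplicity in $\rho_\la|_{\mb B_{n-m}}$ exactly when $\la\mv m\mu$. Now take dimensions and determinants, noting that $d(\mu)^2=1$.
\end{proof}

\section{Type $B_n$: Hyperoctahedral Groups}\label{typeB}

\subsection{Bipartitions of Weight One}

\begin{lemma}\label{weight.one}
Let $m\geq2$ be a power of $2$, and let $\delta\in\{0,1\}$. Among the bipartitions of $m+\delta$ of weight one, each $\omega\in K$ occurs $(1+\delta)m/2$ times as the determinant. Two of these bipartitions have the same core if and only if their determinants agree on $\mb B_\delta$.
\end{lemma}

\begin{proof}
A bipartition $\mu\models m+\delta$ has weight zero or one. In the first case $f_\mu$ is even, by Proposition \ref{parity}. In the second case its core $\kappa$ has size $\delta$, and the proposition shows that $f_\mu$ is odd and $d(\mu)|_{\mb B_\delta}=\rho_\kappa$. This gives the last assertion.

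By (W1) there are $2m(1+\delta)$ bipartitions of weight one, and we have just seen that they index the irreducible representations of odd dimension. Tensoring with $\omega\in K$ permutes these representations and multiplies each determinant by $\omega$. So the four determinants occur equally often.
\end{proof}

The lemma helps with the initial values. The group $\mb B_2$ has its four multiplicative characters and its reflection representation, whose determinant is $\sgn^1$. For $\mb B_3$, the lemma with $m=2$ accounts for eight representations, two with each determinant. The other two are indexed by $((2,1),\emptyset)$ and $(\emptyset,(2,1))$. They restrict to $1\oplus\sgn^0$ and $\eps\oplus\sgn^1$ on $\mb B_2$, so both have determinant $\sgn^0$. Thus
\begin{equation}\label{initial}
(N_\eps,N_{\sgn^0},N_{\sgn^1})=
\begin{cases}(1,1,2)&\text{for } n=2,\\ (2,4,2)&\text{for } n=3.\end{cases}
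\end{equation}

\subsection{The Recursion}

For $n\geq4$, let $m$ be the largest power of $2$ with $m\leq n-2$, and put $r=n-m$. Then $m\geq2$ and $2\leq r\leq m+1$. Let $Z$ be the number of bipartitions of $n$ having no $m$-move.

\begin{proposition}\label{recursion}
We have
\begin{align*}
N_\omega(n)&=2mN_\omega(r)+e_\omega\qquad(\omega\neq1),\\
N_1(n)&=2mN_1(r)+e_1+Z,
\end{align*}
where the numbers $e_\omega$ are as follows.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c||c|c|c|}
\hline
 & e_1 & e_{\sgn^0} & e_\eps=e_{\sgn^1}\\
\hline\hline
r<m & 0&0&0\\
\hline
r=m & -m^2/2 & m-m^2/2 & m-m^2/2\\
\hline
r=m+1 & 0 & 2m & 2m-2m^2\\
\hline
\end{array}
\]
\end{proposition}

\begin{proof}
Since $r\geq2$, Proposition \ref{parity} says that $d(\la)=\prod_{\la\mv m\mu}d(\mu)$ in $K$, for every $\la\models n$. We sort the $\la$ by weight, which is at most two because $n<3m$. The $Z$ bipartitions of weight zero have trivial determinant. By (W1), each core $\mu\models r$ gives $2m$ bipartitions of weight one, all with determinant $d(\mu)$.

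If $r<m$, then every bipartition of $r$ is a core and weight two does not occur, so we are done.

Let $r=m+\delta$, and put $c=(1+\delta)m/2$. By Lemma \ref{weight.one}, there are $N_\omega(r)-c$ cores of size $r$ with determinant $\omega$. So weight one contributes $2m(N_\omega(r)-c)$ to $N_\omega(n)$. In (W2), the first kind contributes $2c$. The second kind contributes the number $P_\omega$ of unordered pairs of distinct bipartitions $\mu,\mu'\models r$ of weight one, with the same core, such that $d(\mu)d(\mu')=\omega$. Therefore
\[
e_\omega=-2mc+2c+P_\omega.
\]
There are $4c^2$ ordered pairs of weight one with $d(\mu)d(\mu')=\omega$, and for $\omega=1$ these include $4c$ pairs with $\mu=\mu'$. By the lemma, the cores agree exactly when $\omega$ is trivial on $\mb B_\delta$. Hence $P_1=2c^2-2c$. For $\omega\neq1$ we get $P_\omega=2c^2$ if $\delta=0$ or $\omega=\sgn^0$, and $P_\omega=0$ otherwise. Substituting $c=m/2$ and $c=m$ gives the last two rows of the table.
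\end{proof}

\begin{remark}
It is noted in \cite{GS} that no conceptual reason was apparent for the equality $N_\eps(n)=N_{\sgn^0}(n)$ when $n$ is even. The proposition supplies one. For even $n$ the recursion treats the three nontrivial characters alike and descends to $\mb B_2$, whose diagram automorphism exchanges $\eps$ and $\sgn^0$.
\end{remark}

\subsection{Closed Formulas}

\begin{proof}[Proof of Theorem \ref{formulas}]
For $n=2,3$ the formulas agree with \eqref{initial}. Let $n\geq4$, and assume them for $r$. If $r<m$, then $n$ and $r$ have the same $\delta$ and $k$, and $A(2n)=2mA(2r)$, so the formulas hold for $n$.

Otherwise $m=2^{k-1}$, $r=m+\delta$ and $n=2m+\delta$. If $\delta=0$, then $A(2r)=2m$ and $A(2n)=4m$. Take $t=2$ for $\omega=\sgn^1$, and $t=0$ for $\omega=\eps,\sgn^0$. By \eqref{sigma},
\[
N_\omega(n)=2m\cdot\frac m4(1+\sigma_{k-1}+t\tau_{k-1})+m-\frac{m^2}2=\frac m2(1+\sigma_k+t\tau_k).
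\]
If $\delta=1$, then $A(2r)=4m$ and $A(2n)=8m$, and
\begin{align*}
N_{\sgn^0}(n)&=2m\cdot m(\sigma_{k-1}+\tau_{k-1})+2m=2m(\sigma_k+\tau_k),\\
N_\eps(n)=N_{\sgn^1}(n)&=2m\cdot m+2m-2m^2=2m.\qedhere
\end{align*}
\end{proof}

\begin{remark}
The expressions in \cite[Section 5.6]{GS} are longer but equal to ours. For $N_{\sgn^1}$ with $n$ even, use $\binom j2-j=\binom{j-1}2-1$, which gives
\[
\sum_{j=1}^k2^{\binom k2-\binom j2+j}=2(\sigma_k+\tau_k-1).
\]
For $N_{\sgn^0}$ with $n\equiv1\pmod4$, use $\frac32+2^{1-k}+\sum_{j=2}^{k-1}2^{-j}=2$. The other cases agree directly.
\end{remark}

\subsection{Inequalities}

\begin{proof}[Proof of Theorem \ref{inequality}]
As $\sigma_k,\tau_k\geq1$, Theorem \ref{formulas} gives everything except the comparison with $N_1(n)$. Put
\[
\Delta(n)=N_1(n)-\max_{\omega\neq1}N_\omega(n).
\]
We prove by induction that $\Delta(n)\geq2$ for $n\geq10$. The four numbers $N_\omega(n)$ add up to $p_2(n)$, so for both parities Theorem \ref{formulas} gives
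\[
\Delta(n)=p_2(n)-U(n),\qquad\text{where } U(n)=\tfrac12A(2n)(1+\sigma_k+\tau_k).
\]
The values $U(2),\dots,U(9)$ are $6,12,24,48,48,96,176,352$. The next table settles $10\leq n\leq18$.
\[
\begin{array}{|c||c|c|c|c|c|c|c|c|c|}
\hline
n&10&11&12&13&14&15&16&17&18\\
\hline\hline
U(n)&96&192&384&768&768&1536&2720&5440&192\\
\hline
p_2(n)&481&752&1165&1770&2665&3956&5822&8470&12230\\
\hline
\end{array}
\]

Let $n>18$, so that $m\geq16$. Suppose first that $r\geq10$. In every row of Proposition \ref{recursion} we have $e_1-e_\omega\geq-2m$. Hence, by induction,
\[
\Delta(n)\geq2m\Delta(r)-2m\geq2m.
\]

Suppose instead that $r\leq9$. Then $r<m$, so
\[
U(n)=2mU(r)\leq704m\leq704(n-2).
\]
The sequence $p_2$ is convex, since $(1-q)^2\sum_n p_2(n)q^n=\prod_{i\geq2}(1-q^i)^{-2}$ has nonnegative coefficients. As $p_2(18)-p_2(17)=3760$, we get
\[
p_2(n)\geq12230+3760(n-18)\geq704(n-2)+2.
\]
So $\Delta(n)\geq2$ in this case too.
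\end{proof}

\section{Type $A_n$: Symmetric Groups}\label{typeA}

Following \cite{APS-chiral}, call a partition \emph{chiral} if its representation has determinant $\sgn$, and let $B(n)$ count the chiral partitions of $n$. The main formula of that paper can be written as follows.

\begin{theorem}
For $n\geq2$ we have
\[
B(n)=\tfrac14A(n)\bigl(1+\sigma_{k-1}+(1+2\delta)\tau_{k-1}\bigr).
\]
\end{theorem}

\begin{proof}
Use one copy of $\Z$, and hence $m$ runners. Proposition \ref{parity} holds for $S_n$ with the same proof. The proof of Lemma \ref{weight.one} then gives:
\begin{enumerate}
\item[($*$)] For $m\geq2$ a power of $2$, the partitions of $m+\delta$ of odd dimension are the $m$ partitions of weight one. They have a common core, and half of them are chiral.
\end{enumerate}
Counting as in Proposition \ref{recursion}, we get $B(n)=mB(r)$ if $r<m$, and otherwise
\[
B(n)=m\bigl(B(r)-\tfrac m2\bigr)+m+\bigl(\tfrac m2\bigr)^2.
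\]
The formula holds for $B(2)=1$ and $B(3)=2$. It passes from $r$ to $n$ when $r<m$, since then $A(n)=mA(r)$. When $r\geq m$ we have $A(r)=m=2^{k-1}$ and $A(n)=2m$. Writing $B(r)=\frac m4(1+u)$ gives $B(n)=\frac m2(2+2^{k-2}u)$, and \eqref{sigma} completes the induction.
\end{proof}

\section{Type $D_n$: Demihyperoctahedral Groups}

Let $n\geq4$, and let $\mb D_n=\ker\eps$. Its only nontrivial multiplicative character is the common restriction $\sgn$ of $\sgn^0$ and $\sgn^1$. Write $N'_{\sgn}(n)$ for the number of irreducible representations of $\mb D_n$ with determinant $\sgn$. The passage from $\mb B_n$ to $\mb D_n$ below is essentially that of \cite[Section 6]{GS}.

\begin{theorem}
We have
\[
N'_{\sgn}(n)=\frac{N_{\sgn^0}(n)+N_{\sgn^1}(n)}2+
\begin{cases}
n/2&\text{if $n$ is a power of $2$,}\\
n-2&\text{if $n-2$ is a power of $2$,}\\
0&\text{otherwise.}
\end{cases}
\]
\end{theorem}

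\begin{proof}
For $\alpha\neq\beta$, the representations $\rho_{(\alpha,\beta)}$ and $\rho_{(\beta,\alpha)}$ have the same irreducible restriction to $\mb D_n$. If $n=2a$ and $\alpha$ is a partition of $a$, then $\rho_{(\alpha,\alpha)}$ splits into two irreducible representations $\rho_\alpha^\pm$. This lists each irreducible representation of $\mb D_n$ once \cite[Section 5.6]{GP}.

The sign change in the third coordinate exchanges $\rho_\alpha^+$ and $\rho_\alpha^-$, and it commutes with the transposition $s=(12)$. So the $(-1)$-eigenspaces of $s$ in the two have the same dimension $y_\alpha$. In particular $\det\rho_{(\alpha,\alpha)}(s)=1$. The pairs $\alpha\neq\beta$ therefore contribute the first term of the formula, and the second term is twice the number of $\alpha$ with $y_\alpha$ odd.

Let $f_\alpha$ and $g_\alpha$ count the ways of reducing $\alpha$, one box at a time, to $\emptyset$ and to $(1,1)$. Then $f_\alpha=\dim\rho_\alpha$, and $g_\alpha$ is odd exactly when $\alpha$ is chiral. Restrict $\rho_{(\alpha,\alpha)}$ to $\mb B_2$. The eigenvalue $-1$ of $s$ occurs once in each constituent indexed by $((1),(1))$, $((1,1),\emptyset)$ or $(\emptyset,(1,1))$, and in no other. The branching rule gives
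\[
2y_\alpha=\binom{2a-2}{a-1}f_\alpha^2+2\binom{2a-2}{a}f_\alpha g_\alpha,
\]
and so
\[
y_\alpha\equiv f_\alpha\left(\binom{2a-3}{a-1}+\binom{2a-2}{a}g_\alpha\right)\pmod2.
\]
By Kummer's theorem, $\binom{u+v}u$ is odd exactly when the binary expansions of $u$ and $v$ share no power of $2$. So the first coefficient is odd exactly when $a-1$ is a power of $2$, and the second exactly when $a$ is. By ($*$), the number of $\alpha$ with $y_\alpha$ odd is $a/2$ if $a$ is a power of $2$, is $a-1$ if $a-1$ is a power of $2$, and is $0$ otherwise. (For $a=2$ both coefficients are odd, and both counts equal $1$.)
\end{proof}

\section{Dihedral and Exceptional Groups}

In every two-dimensional irreducible representation of the dihedral group of order $2p$, a reflection has eigenvalues $1$ and $-1$. So the sign character is the determinant of $\lceil p/2\rceil$ irreducible representations, and each other multiplicative character is the determinant only of itself.

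For the six exceptional groups, the counts are read in \cite[Section 7]{GS} from the character tables of \cite{GP}. We do not repeat that finite computation.

\begin{thebibliography}{INOT17}

\bibitem[APS16]{APS-odd}
A.~Ayyer, A.~Prasad, and S.~Spallone.
\newblock Odd partitions in Young's lattice.
\newblock {\em S\'em. Lothar. Combin.}, 75:Art.~B75g, 2016.

\bibitem[APS17]{APS-chiral}
A.~Ayyer, A.~Prasad, and S.~Spallone.
\newblock Representations of symmetric groups with non-trivial determinant.
\newblock {\em J. Combin. Theory Ser. A}, 150:208--232, 2017.

\bibitem[APS18]{APS-trees}
A.~Ayyer, A.~Prasad, and S.~Spallone.
\newblock Macdonald trees and determinants of representations for finite Coxeter groups.
\newblock arXiv:1812.00608, 2018.

\bibitem[BGO17]{BGO}
C.~Bessenrodt, E.~Giannelli, and J.~B. Olsson.
\newblock Restriction of odd degree characters of $\mathfrak S_n$.
\newblock arXiv:1705.08655, 2017.

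\bibitem[GP00]{GP}
M.~Geck and G.~Pfeiffer.
\newblock {\em Characters of finite Coxeter groups and Iwahori--Hecke algebras}.
\newblock Oxford University Press, 2000.

\bibitem[GS17]{GS}
D.~Ghosh and S.~Spallone.
\newblock Determinants of representations of Coxeter groups.
\newblock arXiv:1710.03039, 2017.

\bibitem[INOT17]{INOT}
I.~M. Isaacs, G.~Navarro, J.~B. Olsson, and P.~H. Tiep.
\newblock Character restrictions and multiplicities in symmetric groups.
\newblock {\em J. Algebra}, 478:271--282, 2017.

\bibitem[JK81]{JK}
G.~James and A.~Kerber.
\newblock {\em The representation theory of the symmetric group}.
\newblock Addison-Wesley, 1981.

\bibitem[Mac71]{macdonald}
I.~G. Macdonald.
\newblock On the degrees of the irreducible representations of symmetric groups.
\newblock {\em Bull. London Math. Soc.}, 3(2):189--192, 1971.

\end{thebibliography}

\end{document}
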